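\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Mapping spaces of dg-categories and\\ gluing along bi-modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof, over any commutative ring, of To\"en's theorem that
the mapping space between two dg-categories is the nerve of the category of
right quasi-representable bi-modules and quasi-isomorphisms. Gluing two
dg-categories along a bi-module has an explicit left adjoint. We use it to
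show that one bi-simplicial set maps to both sides of the theorem with
contractible fibers. The argument treats all homotopy groups at once and needs
no model structure on modules. We then deduce that the particular comparison
maps defined by To\"en are weak equivalences.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ and $D$ be two linear categories. A functor $f : C\rightarrow D$
defines a bi-module $\phi(f)(x,y):=D(y,f(x))$, and every bi-module $M$ for
which the $D^{op}$-modules $M(x,-)$ are representable is isomorphic to one of
this form. To see this, consider the category $E(M)$ of triples $(x,y,m)$,
where $m\in M(x,y)$ exhibits $y$ as a representing object of $M(x,-)$. It has
two projections
$$C \longleftarrow E(M) \longrightarrow D.$$
The first is an equivalence which is surjective on objects. Composing any of
its sections with the second gives the required functor.

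For dg-categories, representability is only asked up to quasi-isomorphism,
and functors form a space. The purpose of this note is to show that the same
argument still works, and that it computes the whole space.

\begin{center} \textit{Statement of the results} \end{center}

For two dg-categories $C$ and $D$, let $\cF(C,D)$ be the category whose
objects are the $C\otimes D^{op}$-modules $M$ such that each $M(x,-)$ is
quasi-isomorphic to a representable module, and whose morphisms are the
quasi-isomorphisms. Let $Q(C)$ be a cofibrant replacement of $C$. We prove the
main theorem of \cite{to}.

\begin{thm}\label{ti}{(To\"en. See Thm. \ref{t1} and Thm. \ref{t2}.)}
For all dg-categories $C$ and $D$ over a commutative ring, the mapping space
$Map(C,D)$ and the nerve $N(\cF(Q(C),D))$ are naturally weakly equivalent.
\end{thm}

Here is the proof in outline. Suppose that $C$ is cofibrant, and let $A^{*}$
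be a co-simplicial resolution with $A^{0}=C$. There is a dg version of
$E(M)$, and we consider the pairs
$$\bigl(\; M\in \cF(C,D),\quad s : A^{n}\longrightarrow E(M)
\textrm{ over } C \;\bigr).$$
Such a pair determines a bi-module $M$ and a dg-functor
$f : A^{n}\rightarrow D$. If $M$ is fixed and $n$ varies, the pairs form a
contractible simplicial set, because $E(M)\rightarrow C$ is a trivial
fibration. If $n$ and $f$ are fixed, they form a category with an initial
object, which we write down by generators and relations. The theorem follows.

The proof is complete at the end of \S \ref{smain}. In \S \ref{scomp} we
deduce the more precise statement \cite[Thm. 4.2]{to}, which concerns two
specific morphisms of simplicial sets. No result of \cite{to} is assumed.

\begin{center} \textit{Related works} \end{center}

The original proof \cite[\S\S 2--4]{to} has two stages. The first gives the
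bijection on $\pi_{0}$, using model categories of enriched diagrams, their
invariance under quasi-equivalences, and homotopies between dg-functors with
values in a large dg-category of modules. The second reaches the higher
homotopy groups by rectifying the dependence on $D$ and proving that the nerve
preserves homotopy pull-backs in $D$; it relies on the Dwyer--Kan description
of path spaces in such nerves. None of these steps occurs here. The invariance
of $N(\cF(-,D))$ under quasi-equivalences, an ingredient there, becomes a
corollary.

Canonaco and Stellari \cite{cs} gave a simpler proof of the bijection on
$\pi_{0}$ and of the existence of internal Hom's, by extending dg-functors to
h-projective modules. They do not treat mapping spaces. Other descriptions of
mapping spaces go through a model for the internal Hom, given by
$A_{\infty}$-functors in \cite{fa} and by Koszul duality in \cite{hl}. Our
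argument uses neither internal Hom's nor derived tensor products of modules.

The closest work in method is that of Dwyer and Hess \cite{dh}. They identify
the space of maps between two monoids $R$ and $S$ with a nerve of pointed
bi-modules, by means of an adjunction between pointed bi-modules and monoids
\emph{under} $R\sqcup S$. Their left adjoint is an enveloping monoid, and the
control of its homotopy type is an axiom to be checked in each application. We
use instead an adjunction between dg-categories \emph{over} $C\times D$ and
bi-modules. The left adjoint now takes values in bi-modules, and one chain
homotopy and one lifting argument suffice to control it (Prop. \ref{pL}).

The constructions we use are known. The dg-category $G(M)$ below is, up to
conventions, the gluing of Kuznetsov and Lunts \cite[\S 4]{kl}. For the
diagonal bi-module, $G(M)$ is Drinfeld's dg-category of morphisms
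\cite[\S 2.9]{dr} and $E(M)$ is the path object of \cite{tab2}. The left
adjoint is a form of the resolution $\Omega^{1}A\rightarrow A\otimes A$ of an
algebra by non-commutative differentials, and our chain homotopy is its usual
one-sided splitting (see \cite{cq}). Comparing two spaces through the two
projections of a bi-simplicial set is the method of Quillen's Theorem A
\cite{qu}, also used for mapping spaces in \cite{dk}. Our contribution is the
observation that these ingredients prove Theorem \ref{ti}.

\bigskip

\textbf{Conventions:} We fix a commutative ring $k$ and universes
$\mathbb{U}\in\mathbb{V}$. The ring, the dg-categories and the modules are
$\mathbb{U}$-small, and nerves are $\mathbb{V}$-small. Complexes are unbounded
and $d$ has degree $1$. Composition is written from right to left. For a
dg-category $C$ we put $[C]:=H^{0}(C)$.

For a morphism of complexes $g : V\rightarrow W$, we denote by $Fib(g)$ its
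shifted cone,
$$Fib(g)^{n}:=V^{n}\oplus W^{n-1}, \qquad d(v,w):=(dv,\;g(v)-dw).$$
It is acyclic if and only if $g$ is a quasi-isomorphism.

We use two facts on simplicial sets. A natural transformation induces a
homotopy on nerves, so that a category with an initial object has a
contractible nerve \cite[\S 1]{qu}. A morphism of bi-simplicial sets which is
a weak equivalence for each fixed value of the first index, or for each fixed
value of the second, induces a weak equivalence on diagonals
\cite[Ch. IV, \S 1]{gj}. The diagonal is denoted by $\diag$.

\section{The model structure}\label{smod}

By \cite{tab}, the category $dg\textrm{-}Cat$ has a cofibrantly generated
model structure whose weak equivalences are the quasi-equivalences. A
dg-functor $g : E\rightarrow C$ is a fibration when it is surjective on
complexes of morphisms and, for each $\xi\in E$, each isomorphism of $[C]$
with source $g(\xi)$ lifts to an isomorphism of $[E]$ with source $\xi$. Thus
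all objects are fibrant. Moreover, $g$ is a trivial fibration as soon as it is
surjective on objects and induces surjective quasi-isomorphisms on complexes
of morphisms.

We call \emph{resolution} a Reedy cofibrant co-simplicial dg-category $A^{*}$
whose structure morphisms are all quasi-equivalences, and we write
$p_{n} : A^{n}\rightarrow A^{0}$ for the co-degeneracy. The following are
general facts on model categories (see \cite[\S 5.2, \S 5.4]{ho} or
\cite[Ch. 16]{hi}).
\begin{itemize}
\item[(R1)] Each $A^{n}$ is cofibrant. Each vertex $A^{0}\rightarrow A^{n}$ is
a trivial cofibration and a section of $p_{n}$.
\item[(R2)] If $E\rightarrow C$ is a trivial fibration, so is the morphism of
simplicial sets $Hom(A^{*},E)\rightarrow Hom(A^{*},C)$.
\item[(R3)] Every cofibrant object is, functorially, the term $A^{0}$ of a
resolution. For $D$ fibrant, $Hom(-,D)$ sends levelwise weak equivalences
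between resolutions to weak equivalences of simplicial sets.
\end{itemize}
Let $\Gamma^{*}(C)$ be a resolution, functorial in $C$, with
$\Gamma^{0}(C)=Q(C)$. The mapping space is defined by
$$Map(C,D):=Hom(\Gamma^{*}(C),D).$$

\section{Gluing along a bi-module}

Let $C$ and $D$ be dg-categories. By a \emph{bi-module} we mean a
$C\otimes D^{op}$-module $M$, written with $C$ acting on the left and $D$ on
the right. Thus $cmb\in M(x',y')$ for $c\in C(x,x')$, $m\in M(x,y)$ and
$b\in D(y',y)$, and $d$ obeys the Leibniz rule.

A cocycle $m\in Z^{0}(M(x,y))$ will be called \emph{representing} if
$$D(-,y)\longrightarrow M(x,-), \qquad b\mapsto mb,$$
is a quasi-isomorphism. This says that the class of $m$ freely generates the
graded $H^{*}(D)$-module $H^{*}(M(x,-))$. Hence $M(x,-)$ has a representing
cocycle if and only if it is connected to a representable module by a chain of
quasi-isomorphisms. When this holds for all $x$, that is when $M\in\cF(C,D)$,
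one says that $M$ is \emph{right quasi-representable}.

\begin{df}\label{dG}
Let $M$ be a bi-module. The objects of the dg-category $G(M)$ are the triples
$\xi=(x,y,m)$ with $x\in C$, $y\in D$ and $m\in Z^{0}(M(x,y))$. A morphism of
degree $n$ from $\xi$ to $\xi'=(x',y',m')$ is a triple
$$(c,b,h)\in C(x,x')^{n}\oplus D(y,y')^{n}\oplus M(x',y)^{n-1}.$$
The units are the triples $(1,1,0)$, and
\begin{align*}
d(c,b,h)&:=(dc,\;db,\;m'b-cm-dh),\\
(c',b',h')(c,b,h)&:=(c'c,\;b'b,\;(-1)^{|c'|}c'h+h'b).
\end{align*}
We denote by $E(M)\subset G(M)$ the full sub-dg-category of objects $(x,y,m)$
with $m$ representing.
\end{df}

Forgetting $m$ and $h$ makes $G$ a functor from bi-modules to dg-categories
over $C\times D$. The sub-dg-category $E(M)$ is functorial for
quasi-isomorphisms.

\begin{lem}\label{lE}
If $M\in\cF(C,D)$, then $E(M)\rightarrow C$ is a trivial fibration.
\end{lem}

\textit{Proof:} It is surjective on objects by hypothesis. The morphism
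$E(M)(\xi,\xi')\rightarrow C(x,x')$ is surjective with kernel
$Fib(m'\cdot : D(y,y')\rightarrow M(x',y))$, and this kernel is acyclic
because $m'$ is representing. \hfill $\Box$

\begin{lem}\label{lG}
\begin{enumerate}
\item A cocycle $(c,b,h) : \xi\rightarrow\xi'$ of degree $0$ is invertible in
$[G(M)]$ if and only if $c$ and $b$ are invertible in $[C]$ and $[D]$. In this
case, $\xi\in E(M)$ if and only if $\xi'\in E(M)$.
\item If $\pi : M\rightarrow \overline{M}$ is a surjection of bi-modules, then
$G(\pi)$ is a fibration.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Necessity follows by projecting to $C$ and $D$. Suppose
that $c$ and $b$ are invertible, so that multiplication by either of them is a
quasi-isomorphism. For any object $\xi_{0}$, composition with $(c,b,h)$ is a
morphism $G(M)(\xi_{0},\xi)\rightarrow G(M)(\xi_{0},\xi')$. It acts by $c$ on
the sub-complexes of triples $(0,0,h_{0})$ and by $(c,b)$ on the quotients, so
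it is a quasi-isomorphism. By the Yoneda lemma $(c,b,h)$ is invertible in
$[G(M)]$. Finally, $m$ is representing if and only if $cm$ is, $m'$ is
representing if and only if $m'b$ is, and $m'b-cm=dh$.

$(2)$ Surjectivity on complexes of morphisms is clear. Let
$\xi=(x,y,m)\in G(M)$, and let
$(c,b,\overline{h}) : (x,y,\pi(m))\rightarrow (x',y',\overline{m}')$ be a
cocycle of degree $0$ which is invertible in $[G(\overline{M})]$. For any
bi-module $P$ the complex
$$\Phi(P):=Fib\bigl(\,\cdot\, b : P(x',y')\longrightarrow P(x',y)\bigr)$$
is acyclic, since $b$ is invertible in $[D]$. In $\Phi(\overline{M})$ we have
$d(\overline{m}',\overline{h})=(0,c\,\pi(m))$. Choose a lift
$(m',h)\in\Phi(M)^{0}$ of $(\overline{m}',\overline{h})$. Then
$d(m',h)-(0,cm)$ is a cocycle of $\Phi(\ker\pi)$, hence a coboundary in that
complex. After correcting the lift we may therefore assume that
$d(m',h)=(0,cm)$. This equation says that $\xi':=(x',y',m')$ is an object of
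$G(M)$ and that $(c,b,h) : \xi\rightarrow\xi'$ is a cocycle. It lifts
$(c,b,\overline{h})$, and it is invertible by $(1)$. \hfill $\Box$

\bigskip

We now construct the left adjoint of $G$. Let $(p,f) : A\rightarrow C\times D$
be a dg-functor. A lift of $(p,f)$ to $G(M)$ has the form
$$a\mapsto (p(a),f(a),m_{a}), \qquad u\mapsto (p(u),f(u),h(u)),$$
where the $m_{a}$ are cocycles of degree $0$ and $h$ is $k$-linear of degree
$-1$. By Def. \ref{dG}, these data define a dg-functor exactly when
\begin{align*}
h(u'u)&=(-1)^{|u'|}p(u')h(u)+h(u')f(u),\\
d(h(u))&=m_{a'}f(u)-p(u)m_{a}-h(du)
\end{align*}
for all homogeneous $u : a\rightarrow a'$ and $u' : a'\rightarrow a''$. The
unit condition $h(1)=0$ follows from the first equation.

Accordingly, let $L(p,f)$ be the graded bi-module with generators $e_{a}$ of
degree $0$ at $(p(a),f(a))$, and $\gen{u}$ of degree $|u|-1$ at
$(p(a'),f(a))$, subject to $k$-linearity in $u$ and to the vanishing of
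$$R(u',u):=\gen{u'u}-(-1)^{|u'|}p(u')\gen{u}-\gen{u'}f(u).$$
Its differential is defined by
$$de_{a}:=0, \qquad d\gen{u}:=e_{a'}f(u)-p(u)e_{a}-\gen{du}.$$
This is legitimate, as $d^{2}$ vanishes on generators and
$dR(u',u)=-R(du',u)-(-1)^{|u'|}R(u',du)$. By construction there is a
bijection, natural in $M$ and in $A\rightarrow C\times D$,
\begin{equation}\label{adj}
Hom(L(p,f),M)\simeq Hom_{/C\times D}(A,G(M)).
\end{equation}
The identity of $L(p,f)$ corresponds to the \emph{universal lift}, given by
$m_{a}=e_{a}$ and $h(u)=\gen{u}$. When $p=id$, there is also a
\emph{tautological lift} $\tau_{f} : A\rightarrow E(\phi(f))$, where
$\phi(f)(a,y):=D(y,f(a))$. It is given by $m_{a}=1_{f(a)}$ and $h=0$.

\begin{prop}\label{pL}
Assume that $p : A\rightarrow C$ has a section $i$ which is a trivial
cofibration. Then, for any $f : A\rightarrow D$, all the cocycles $e_{a}$ of
$L(p,f)$ are representing.
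\end{prop}

\textit{Proof:} Write $L:=L(p,f)$, and suppose first that $A=C$ and $p=id$.
The relations do not involve the $e_{a}$. So, as graded $k$-modules,
$$L(x,y)=\Bigl(\bigoplus_{a\in C}C(a,x)\otimes D(y,f(a))\Bigr)\oplus
\Omega(x,y),$$
where $c\otimes b$ stands for $ce_{a}b$ and $\Omega$ is the graded
sub-bi-module generated by the symbols $\gen{c}$. The relations show that
$\Omega(x,y)$ is spanned by the elements $\gen{c}b$, and that $\gen{1}=0$. The
tautological lift gives a morphism $\mu : L\rightarrow\phi(f)$, with
$\mu(ce_{a}b)=f(c)b$ and $\mu(\Omega)=0$. Define a $k$-linear endomorphism
$\sigma$ of $L(x,y)$, of degree $-1$, by $\sigma(ce_{a}b):=\gen{c}b$ and
$\sigma(\Omega):=0$. Then
\begin{align*}
(d\sigma+\sigma d)(ce_{a}b)&=(d\gen{c}+\gen{dc})\,b=e_{x}f(c)b-ce_{a}b,\\
(d\sigma+\sigma d)(\gen{c}b)&=\sigma(e_{x}f(c)b-ce_{a}b)=-\gen{c}b.
\end{align*}
Thus $d\sigma+\sigma d=e_{x}\cdot\mu(-)-id$. As $\mu(e_{x}b)=b$, the morphism
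$e_{x}\cdot : D(y,f(x))\rightarrow L(x,y)$ is a homotopy equivalence for every
$y$, and $e_{x}$ is representing.

In the general case put $K:=L(id,fi)$, and let $j : K\rightarrow L$ send
$e_{x}$ to $e_{i(x)}$ and $\gen{c}$ to $\gen{i(c)}$. Choose a surjection of
bi-modules $w : W\rightarrow L$ with $W$ acyclic, for example the shifted cone
of the identity of $L$. The two universal lifts and the inclusion
$K\subset K\oplus W$ give a commutative square
$$\xymatrix{
C \ar[r] \ar[d]_-{i} & G(K\oplus W) \ar[d]^-{G(j,w)} \\
A \ar[r] \ar@{.>}[ru] & G(L).}$$
By Lem. \ref{lG} $(2)$ the dotted arrow exists. Through (\ref{adj}) it
corresponds to a morphism $r : L\rightarrow K\oplus W$ with $(j,w)r=id$ and
$rj=(id,0)$. Since $W$ is acyclic, $H^{*}(r)$ is inverse to $H^{*}(j)$. So $j$
is a quasi-isomorphism, and the $e_{i(x)}$ are representing by the first case.
Finally, each $a\in A$ is isomorphic in $[A]$ to some $i(x)$. Applying the
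universal lift and Lem. \ref{lG} $(1)$, we see that $e_{a}$ is representing.
\hfill $\Box$

\section{Mapping spaces and bi-modules}\label{smain}

Fix a dg-category $D$. For a dg-functor $p : A\rightarrow C$, let $\cX(p)$ be
the category of pairs $(M,s)$, where $M\in\cF(C,D)$ and
$s : A\rightarrow E(M)$ is a dg-functor over $C$. A morphism
$(M,s)\rightarrow (M',s')$ is a quasi-isomorphism $v : M\rightarrow M'$ such
that $E(v)s=s'$. There are two functors
$$\xymatrix{Hom(A,D) & \cX(p) \ar[l]_-{\alpha} \ar[r]^-{\beta} & \cF(C,D).}$$
Here the set $Hom(A,D)$ is seen as a discrete category, $\alpha(M,s)$ is the
composite of $s$ with $E(M)\rightarrow D$, and $\beta(M,s):=M$.

This diagram is a contravariant functor of the arrow $p$. Indeed, let
$p' : A'\rightarrow C'$, $t : A'\rightarrow A$ and $g : C'\rightarrow C$
satisfy $gp'=pt$. The restriction $g^{*}M:=M(g(-),-)$ lies in $\cF(C',D)$, and
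$E(g^{*}M)=C'\times_{C}E(M)$. We send $(M,s)$ to $(g^{*}M,(p',st))$.

In particular a resolution $A^{*}$ gives a simplicial category
$[n]\mapsto\cX(p_{n})$.

\begin{thm}\label{t1}
For any resolution $A^{*}$ and any dg-category $D$, the morphisms
$$\xymatrix{Hom(A^{*},D) & \diag N(\cX(p_{*})) \ar[l]_-{\alpha}
\ar[r]^-{\beta} & N(\cF(A^{0},D))}$$
are weak equivalences, natural in $A^{*}$.
\end{thm}

\textit{Proof:} Put $C:=A^{0}$. For $\alpha$ we fix the index $n$. The
category $\cX(p_{n})$ is the disjoint union of the fibers $\alpha^{-1}(f)$,
for $f : A^{n}\rightarrow D$, so it suffices to find an initial object in each
fiber. Let $L:=L(p_{n},f)$. By (R1) and Prop. \ref{pL}, all the $e_{a}$ are
representing. As $p_{n}$ is surjective on objects, $L$ belongs to $\cF(C,D)$,
and together with its universal lift it is an object of $\alpha^{-1}(f)$. Let
$(M,s)$ be any object of this fiber. By (\ref{adj}), there is a unique
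morphism of bi-modules $L\rightarrow M$ carrying the universal lift to $s$. It
sends each representing cocycle $e_{a}$ to a representing cocycle, so
$L(p_{n}(a),-)\rightarrow M(p_{n}(a),-)$ is a quasi-isomorphism for all $a$.
It is thus a morphism of $\cF(C,D)$, and our object is initial.

For $\beta$ we fix the degree $q$ of the nerve. A chain
$(M_{0},s_{0})\rightarrow\dots\rightarrow(M_{q},s_{q})$ amounts to a chain
$M_{0}\rightarrow\dots\rightarrow M_{q}$ in $\cF(C,D)$ together with $s_{0}$.
In this degree $\beta$ is therefore the projection
$$\coprod_{M_{0}\rightarrow\dots\rightarrow M_{q}}Hom_{/C}(A^{*},E(M_{0}))
\longrightarrow \coprod_{M_{0}\rightarrow\dots\rightarrow M_{q}} *.$$
The simplicial set $Hom_{/C}(A^{*},E(M_{0}))$ is the fiber of
$Hom(A^{*},E(M_{0}))\rightarrow Hom(A^{*},C)$ over the vertex $id_{C}$. It is
contractible by Lem. \ref{lE} and (R2). \hfill $\Box$

\bigskip

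Taking $A^{*}=\Gamma^{*}(C)$ gives the weak equivalence
$Map(C,D)\simeq N(\cF(Q(C),D))$ of Theorem \ref{ti}. On connected components,
a bi-module $M$ corresponds to the morphism of $Ho(dg\textrm{-}Cat)$ defined
by $Q(C)\leftarrow E(M)\rightarrow D$.

\begin{cor}\label{cinv}
If $g : B\rightarrow B'$ is a quasi-equivalence between cofibrant
dg-categories, then $g^{*} : N(\cF(B',D))\rightarrow N(\cF(B,D))$ is a weak
equivalence.
\end{cor}

\textit{Proof:} By (R3), $g$ extends to a morphism of resolutions. This is a
levelwise quasi-equivalence, so $Hom(-,D)$ sends it to a weak equivalence. We
conclude by the naturality in Thm. \ref{t1}. \hfill $\Box$

\section{The comparison maps}\label{scomp}

The statement of \cite[Thm. 4.2]{to} specifies that the equivalence is induced
by $f\mapsto\phi(f)$. It is phrased with the full sub-category
$\cM(B,D)\subset\cF(B,D)$ of those $M$ for which every $M(x,-)$ is a cofibrant
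$D^{op}$-module. Cofibrancy refers to the projective model structure, whose
weak equivalences are the quasi-isomorphisms and whose fibrations are the
surjections (see \cite[\S 3.2]{ke}). Its generating cofibrations are the
tensor products of a representable module with a generating cofibration of
complexes. In particular representable modules are cofibrant, and
$\phi(f)\in\cM(B,D)$ for any $f : B\rightarrow D$.

Let $A^{*}:=\Gamma^{*}(C)$. The assignment $f\mapsto\phi(f)$ and the
restrictions $p_{n}^{*}$ define morphisms of simplicial sets
$$\xymatrix{Map(C,D) \ar[r]^-{\phi} & \diag N(\cM(A^{*},D)) &
N(\cM(Q(C),D)). \ar[l]_-{\psi}}$$

\begin{thm}\label{t2}
Both $\phi$ and $\psi$ are weak equivalences.
\end{thm}

\textit{Proof:} We first remove the cofibrancy condition. The next lemma is
standard and is also observed in \cite[\S 4]{to}. It is the only step in our
proofs which uses a model structure on modules.

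\begin{lem}\label{lcof}
If $B$ is a cofibrant dg-category, the inclusion
$N(\cM(B,D))\subset N(\cF(B,D))$ is a weak equivalence.
\end{lem}

\textit{Proof of the lemma:} The generating cofibrations of \cite{tab} freely
adjoin either an object, or a morphism with prescribed differential. Thus $B$
is a retract of a dg-category which is free, as a graded category, on arrows
$u_{\lambda}$ indexed by ordinals, each $du_{\lambda}$ involving only earlier
arrows. Give the word $u_{\lambda_{1}}\cdots u_{\lambda_{r}}$ the natural sum
of the ordinals $\omega^{\lambda_{i}}$ as its weight. The words form bases of
the complexes of morphisms, and $d$ strictly lowers weights. These complexes
are therefore cofibrant, and so are their retracts $B(x',x)$.

The functor $M\mapsto M(x,-)$ preserves colimits. It sends a generating
cofibration of bi-modules to a morphism $B(x',x)\otimes\iota\otimes D(-,y)$,
with $\iota$ a cofibration of complexes. This is a cofibration because
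$B(x',x)\otimes\iota$ is one. Hence $M(x,-)$ is cofibrant whenever $M$ is. A
functorial cofibrant replacement of bi-modules now gives a functor
$\cF(B,D)\rightarrow\cM(B,D)$, and its natural transformation to the identity
makes it a homotopy inverse of the inclusion. \hfill $\Box$

\bigskip

By the lemma and (R1), it is enough to prove the theorem with $\cF$ in place
of $\cM$. Each $p_{n}^{*}$ is then a weak equivalence by Cor. \ref{cinv}, and
hence so is $\psi$.

For $\phi$, we apply $\cX$ to the morphism of co-simplicial arrows
$(id,p_{*}) : id_{A^{*}}\rightarrow p_{*}$. This gives a commutative diagram
$$\xymatrix{
Hom(A^{*},D) \ar@{=}[d] & \diag N(\cX(p_{*})) \ar[l]_-{\alpha}
\ar[r]^-{\beta} \ar[d] & N(\cF(A^{0},D)) \ar[d]^-{\psi} \\
Hom(A^{*},D) & \diag N(\cX(id_{A^{*}})) \ar[l]_-{\alpha'} \ar[r]^-{\beta'} &
\diag N(\cF(A^{*},D)).}$$
The morphism $\alpha'$ is a weak equivalence for the same reason as $\alpha$:
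by Prop. \ref{pL}, the fiber over $f : A^{n}\rightarrow D$ has the initial
object $L(id,f)$. Since $\alpha$, $\beta$ and $\psi$ are weak equivalences, so
are the middle vertical morphism and then $\beta'$. The tautological lifts
$f\mapsto(\phi(f),\tau_{f})$ commute with restriction, so they define a
section $\tau$ of $\alpha'$. This section is a weak equivalence, and
$\phi=\beta'\tau$. \hfill $\Box$

\begin{rmk}
\emph{The morphisms $\phi$ and $\psi$ are exactly those of \cite{to}, so the
equivalence has the same naturality as there. They commute strictly with
restriction in $C$. They commute with extension of scalars $v_{!}$ along a
dg-functor $v : D\rightarrow D'$ through the canonical isomorphisms
$v_{!}\phi(f)\simeq\phi(vf)$ and $v_{!}p_{n}^{*}\simeq p_{n}^{*}v_{!}$. The
cofibrancy condition in $\cM$ serves to ensure that $v_{!}$ preserves
quasi-isomorphisms.}
\end{rmk}

\begin{thebibliography}{99}

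\bibitem{cs} A. Canonaco, P. Stellari, \textit{Internal Homs via extensions of
dg functors}, Adv. Math. \textbf{277} (2015), 100--123, arXiv:1312.5619.

\bibitem{cq} J. Cuntz, D. Quillen, \textit{Algebra extensions and
nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{dr} V. Drinfeld, \textit{DG quotients of DG categories}, J. Algebra
\textbf{272} (2004), 643--691.

\bibitem{dh} W. Dwyer, K. Hess, \textit{Long knots and maps between operads},
Geom. Topol. \textbf{16} (2012), 919--955, arXiv:1006.0874.

\bibitem{dk} W. Dwyer, D. Kan, \textit{Function complexes in homotopical
algebra}, Topology \textbf{19} (1980), 427--440.

\bibitem{fa} G. Faonte, \textit{$A_{\infty}$-functors and homotopy theory of
dg-categories}, J. Noncommut. Geom. \textbf{11} (2017), 957--1000.

\bibitem{gj} P. Goerss, J. F. Jardine, \textit{Simplicial homotopy theory},
Progress in Math. \textbf{174}, Birkh\"auser, 1999.

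\bibitem{hi} P. Hirschhorn, \textit{Model categories and their localizations},
Math. Surveys and Monographs \textbf{99}, Amer. Math. Soc., 2003.

\bibitem{hl} J. Holstein, A. Lazarev, \textit{Enriched Koszul duality for dg
categories}, arXiv:2211.08118.

\bibitem{ho} M. Hovey, \textit{Model categories}, Math. Surveys and Monographs
\textbf{63}, Amer. Math. Soc., 1999.

\bibitem{ke} B. Keller, \textit{On differential graded categories},
International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006,
151--190.

\bibitem{kl} A. Kuznetsov, V. Lunts, \textit{Categorical resolutions of
irrational singularities}, Int. Math. Res. Not. (2015), no. 13, 4536--4625.

\bibitem{qu} D. Quillen, \textit{Higher algebraic K-theory I}, Lecture Notes
in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{tab} G. Tabuada, \textit{Une structure de cat\'egorie de mod\`eles de
Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris
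\textbf{340} (2005), 15--19.

\bibitem{tab2} G. Tabuada, \textit{A new Quillen model for the Morita homotopy
theory of DG categories}, arXiv:math/0701205.

\bibitem{to} B. To\"en, \textit{The homotopy theory of dg-categories and
derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667,
arXiv:math/0408337.

\end{thebibliography}

\end{document}
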